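# Bose Condensate in a Harmonic Trap: Gradient and Surface Corrections to the Thomas-Fermi Approach

Claude

*Autonomous unpublished manuscript*

## 1. Thomas-Fermi Theory and Its Limits

The Thomas-Fermi method replaces a trapped gas by a uniform gas at the local chemical potential. Huang [1], reporting on work with Timmermans and Tommasini [2], applied it to the quantum fluctuations of a Bose condensate. For $N$ atoms of scattering length $a$, in an isotropic trap of frequency $\omega_0$ and oscillator length $a_0$, the chemical potential comes out as
$$
\frac{\hbar\omega_0}{2}\Big(\frac{15Na}{a_0}\Big)^{2/5}\Big[1+\frac{\sqrt2}{60}\Big(\frac{15a}{a_0}\Big)^{6/5}N^{1/5}\Big].\tag{1}
$$
(The prefactor is misprinted in [1].) The second term is the Lee-Huang-Yang correction [3], averaged over the trap. The error was estimated from the next term of a gradient expansion, and that estimate is not small at the edge of the condensate.

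Braaten and Nieto [4] and Andersen and Braaten [5] calculated the second-order gradient terms formally. They found that the expansion has infrared divergences, and that it fails at the edge. At the mean-field level the edge is a Painlevé layer [6], a picture proved in [7]. Quasiparticles in this layer have been studied, largely numerically, in [8].

On the rigorous side, the Lee-Huang-Yang energy of the uniform gas is established [9]. For a trap, Brennecke, Schlein and Schraven [10] and Nam and Triay [11] justified Bogoliubov theory as $N\to\infty$ with $Na$ fixed. In [10] the correction $E^{(2)}$ to the Gross-Pitaevskii energy is identified as a renormalized operator trace. I know of no evaluation of this trace beyond the Thomas-Fermi term that includes the edge.

I shall give one, with proof, for every harmonic trap. Let $\mu$ be the exact Gross-Pitaevskii chemical potential, and let $\zeta=\mu/\hbar\omega_0\to\infty$. In the isotropic case the energy and the number of atoms outside the condensate are
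$$
\frac{E^{(2)}}{\hbar\omega_0}=\frac{\sqrt2}{12}\zeta^4-\frac{113\sqrt2}{96}\zeta^2+16\pi\sigma_E\,\zeta^{5/3}+o(\zeta^{5/3}),\tag{2}
$$
$$
N_{\rm dep}=\frac{\sqrt2}{12}\zeta^3+16\pi\sigma_N\,\zeta^{4/3}+o(\zeta^{4/3}).\tag{3}
$$
The expansion (2) may be differentiated, and its first term then gives the correction in (1). Its second term agrees with the formal functional of [4]. The fractional powers come from the edge, and no finite order of the gradient expansion gives their coefficients. The constants $\sigma_E$ and $\sigma_N$ are independent of the trap. The general theorem is in Section 8.

## 2. Quasiparticle Modes

Put $\hbar=2m=1$ and $V(x)=\sum_{i=1}^3\lambda_i^2x_i^2$, so that the trap frequencies are $2\lambda_i$. The normalized Gross-Pitaevskii minimizer $\phi>0$, with energy $e_{\rm GP}$, solves
$$-\Delta\phi+V\phi+8\pi\mathfrak a\phi^3=\mu\phi,\qquad \mathfrak a=Na .$$
Set $\kappa=\mu^2$, $W=1-V$ and $U(x)^2=8\pi\mathfrak a\mu\,\phi(\sqrt\mu\,x)^2$. Then
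$$-\Delta U-\kappa WU+U^3=0,\tag{4}$$
and energies are measured in units of $1/\mu$. Define
$$n=U^2,\quad q=n-\kappa W,\quad L=-\Delta+q,\quad H=L+n,\quad L_+=L+2n .$$
Since $LU=0$ and $U>0$, we have $L\ge0$ and $L_+>0$. In particular $U$ depends smoothly on $\kappa$. A dot will denote $\kappa\,\partial_\kappa$. We also put $Z=L_+^{-1}U$ and $\beta=\langle U,Z\rangle^{-1}$.

The Bogoliubov frequencies $E_i$ are the positive eigenvalues of $(L^{1/2}L_+L^{1/2})^{1/2}$. The real mode functions satisfy
$$L_+X_i=E_iP_i,\qquad LP_i=E_iX_i,\qquad \langle X_i,P_j\rangle=\delta_{ij}.$$
We have $X_i\perp U$, $P_i\perp Z$, and the completeness relation $\sum X_i\otimes P_i=1-\beta Z\otimes U$. The usual amplitudes are $u_i=(P_i+X_i)/2$ and $v_i=(P_i-X_i)/2$. The depletion is
$$\rho(x)=\sum_i v_i(x)^2,\qquad N_{\rm dep}=\int\rho .$$

For an imaginary frequency $\omega>0$, introduce
$$
M=\begin{pmatrix}L_+&-\omega\\ \omega&L\end{pmatrix},\qquad
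G=\sum_i\frac1{E_i^2+\omega^2}\begin{pmatrix}E_iX_i\otimes X_i&\omega X_i\otimes P_i\\-\omega P_i\otimes X_i&E_iP_i\otimes P_i\end{pmatrix}.
$$
Then
$$MG=1-\Pi,\qquad GM=1-\Pi^T,\qquad \Pi=\beta\,{\rm diag}(U\otimes Z,\ Z\otimes U).\tag{5}$$
The difference $M^{-1}-G$ is the pole due to the zero mode. Its diagonal entries are $0$ and $\beta\,U\otimes U/\omega^2$. If $(X,P)=G(f_1,f_2)$, then $X\perp U$, $P\perp Z$, and
$$\langle X,L_+X\rangle+\langle P,LP\rangle=\langle X,f_1\rangle+\langle P,f_2\rangle.\tag{6}$$

The equal-time covariances are
$$C_X=\frac2\pi\int_0^\infty G_{11}\,d\omega=\sum X_i\otimes X_i,\qquad C_P=\frac2\pi\int_0^\infty G_{22}\,d\omega=\sum P_i\otimes P_i .$$
Let $j$ be a smooth radial function with compact support and integral one. Put $j_\eta=\eta^{-3}j((\cdot-x)/\eta)$, and write $\int_k=\int d^3k/(2\pi)^3$. We shall need two local densities:
$$
\begin{aligned}
\rho'(x)&=\lim_{\eta\to0}\big[\big(\tfrac14C_X+\tfrac14C_P-\tfrac12\big)j_\eta\big](x),\\
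\Gamma(x)&=\lim_{\eta\to0}\Big\{[(C_X-1)j_\eta](x)+n(x)\int_k\frac{\hat j(\eta k)}{k^2}\Big\}.
\end{aligned}\tag{7}
$$
The subtraction in $\Gamma$ plays the role of the pseudopotential. Section 4 shows that the operator in the first line is trace class, and Section 6 shows that both limits exist. By completeness,
$$\rho=\rho'+\tfrac12\beta UZ\tag{8}$$
almost everywhere. Pointwise statements about $\rho$ refer to this representative.

## 3. Condensate Wave Function

Let $\Omega=\{W>0\}$. Let $y(x)$ be $\kappa^{1/3}$ times the signed distance to $\partial\Omega$, positive inside, and write $\langle y\rangle=1+|y|$. The local length is
$$d(x)=\tfrac14\kappa^{-1/3}\max(y,1),$$
and $B_x$ is the ball of radius $d(x)$ about $x$. From now on $\kappa$ is large. Constants implied by $\lesssim$, $\asymp$ and $O$ are independent of $\kappa$ and $x$, unless stated otherwise.

Let $\nu>0$ be the Hastings-McLeod solution [12] of
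$$\nu''+t\nu-\nu^3=0,\qquad \nu(-\infty)=0,\qquad \nu\sim\sqrt t\quad(t\to+\infty).$$
Finer descriptions of $U$ are given in [7] for radial or planar traps. We also need $\dot U$ and $Z$, so I include a proof.

**Lemma 1.**

(a) *We have $n\asymp\kappa^{2/3}\langle y\rangle$ for $y\ge-2$, and $U+|\dot U|+\kappa^{2/3}Z\lesssim\kappa^{1/3}e^{-c|y|}$ for $y\le1$. Also $\beta\asymp1$, and*
$$L_+\ge H\gtrsim-\Delta+\kappa^{2/3}\langle y\rangle.\tag{9}$$

(b) *For $y\ge1$ and every multi-index $\alpha$,*
$$n^{-1/2}|\partial^\alpha U|+n^{1/2}|\partial^\alpha Z|+d^2|\partial^\alpha q|\lesssim d^{-|\alpha|},\qquad \Big|q-\frac{\Delta\sqrt W}{\sqrt W}\Big|+|\dot q|\lesssim y^{-3}d^{-2}.$$

(c) *Let $x_0\in\partial\Omega$ and $\ell=(\kappa|\nabla W(x_0)|)^{-1/3}$. Write $x=x_0+\ell z$, with the $z_3$ axis along the inner normal. Then $\ell U\to\nu(z_3)$ and $\ell\dot U\to\frac13(\nu+z_3\nu')$ in $C^\infty_{\rm loc}$.*

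*Proof.* (a) Consider a ball of radius $s$, centered at $x_1$, on which $W\le w$ with $w\ge0$. For a large absolute constant $C$, the function $\sqrt{\kappa w}+Cs/(s^2-|x-x_1|^2)$ is a supersolution of (4). Taking $s=\kappa^{-1/3}$ gives $n\lesssim\kappa^{2/3}(1+y_+)$.

Suppose instead that $W\ge w$ on the ball and $\kappa ws^2\ge2\pi^2$. Multiples of the first Dirichlet eigenfunction with maximum at most $\sqrt{\kappa w/2}$ are then subsolutions. This gives the lower bound on $n$ for large $y$, and Harnack's inequality extends it to $y\ge-2$.

Outside $\Omega$ we have $\kappa|W|\gtrsim\kappa^{2/3}|y|$, and $\Delta y\le0$ by convexity. Hence $e^{cy}$, with $c$ small, is a barrier for $U$ on $y\le-1$.

Next, $H\ge n$ and $H=-\Delta-\kappa W+2n$. A convex combination, with a small weight on the second expression, gives (9). By (9), $\langle U,Z\rangle\lesssim1$. By the Schwarz inequality, $\langle U,Z\rangle\ge\|U\|^4/\langle U,L_+U\rangle\gtrsim1$.

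Let $\chi(y)\ge0$ be smooth, equal to $e^{c'y}$ for $y\le-1$ with $c'<c$, and zero for $y\ge0$. Since $L_+U=2nU$, the function $\Theta=CU+\kappa^{1/3}\chi$, with $C$ large, satisfies $L_+\Theta\gtrsim(\kappa|W|+\kappa^{2/3})U$. Now $L_+\dot U=\kappa WU$ and $L_+Z=U$, and $L_+^{-1}$ preserves positivity. Therefore
$$|\dot U|+\kappa^{2/3}Z\lesssim\Theta.\tag{10}$$

(b) For bounded $y$ this is elliptic regularity. For large $y$, take $d(x)$ as unit of length on $2B_x$. Then $f=U/\sqrt{\kappa W(x)}$ solves $\varepsilon^2\Delta f=f(f^2-w)$, where $w=W/W(x)\asymp1$ and $\varepsilon^2\asymp y^{-3}$. By (a), $f\asymp1$.

The equation has a formal solution $\sqrt w+\varepsilon^2f_1+\cdots$. If $F$ is its truncation at order $\varepsilon^{2J}$, then
$$(-\varepsilon^2\Delta+b)(f-F)=O(\varepsilon^{2J+2}),\qquad b=f^2+fF+F^2-w\ge c .$$
By the maximum principle, $f-F=O(\varepsilon^{2J+2})+O(e^{-c/\varepsilon})$ on a smaller ball. Each derivative costs at most a factor $1/\varepsilon$. Since $J$ is arbitrary, the series is asymptotic in $C^\infty$.

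The equations for $\dot U$ and $Z$ have the same form, with $b=3f^2-w$. By (10) their rescaled solutions are bounded by a power of $y$, so the same argument applies. The series for $\dot U$ is the termwise derivative of the series for $U$. In particular
$$n\sim\kappa W+\Delta\sqrt W/\sqrt W+\kappa^{-1}q_1+\cdots,$$
and (b) follows.

(c) By (a) and elliptic regularity, subsequences of $\ell U$ converge to an entire solution $\tilde U$ of the limiting equation, obeying the bounds in (a). The difference $\tilde U-\nu$ is annihilated by
$$T=-\Delta-z_3+\nu^2+\nu\tilde U+\tilde U^2 .$$
We have $T\ge\tilde U^2$ and $T\ge-z_3$, and hence $T\ge c>0$. A polynomially bounded solution of $Tf=0$ vanishes: for $\psi=e^{-c'|z|}$ with $c'$ small, it satisfies $c\|\psi f\|^2\le\|f\nabla\psi\|^2$. Thus $\tilde U=\nu$.

In the same way, the limit of $\ell\dot U$ is the unique polynomially bounded solution of $(-\Delta-z_3+3\nu^2)f=z_3\nu$. This solution is $\frac13(\nu+z_3\nu')$. ∎

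The operator $L$ has no gap. The following estimate takes its place.

**Lemma 2.** *Let $P\perp Z$ and $D=\langle P,LP\rangle$. Then*
$$\int\frac{P^2}{\kappa^{2/3}\langle y\rangle}\lesssim\frac D\kappa,\qquad \|P\|^2_{L^6(B_x)}\lesssim D\quad\text{for all }x.\tag{11}$$

*Proof.* Write $P=U\theta$, so that $D=\int n|\nabla\theta|^2$. Let $\bar\theta$ be the mean of $\theta$ over $\Omega$. The weighted Poincaré inequality on the ellipsoid gives
$$\int_\Omega|\theta-\bar\theta|^2\lesssim\int_\Omega W|\nabla\theta|^2\lesssim D/\kappa .$$
Put $\tilde P=P-\bar\theta U$. In $\Omega$ we have $|q|n\lesssim\kappa^{4/3}$, so
$$\int_{\Omega^c}q\tilde P^2\le D+\int_\Omega|q|\tilde P^2\lesssim\kappa^{1/3}D .$$
Outside $\Omega$, $q\gtrsim\kappa^{2/3}\langle y\rangle$. This proves the first inequality for $\tilde P$. Now $\bar\theta=-\beta\langle Z,\tilde P\rangle$, and $\int\kappa^{2/3}\langle y\rangle Z^2\lesssim1$ by (9). Hence $\bar\theta^2\lesssim D/\kappa$, which gives the inequality for $P$.

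Suppose $y(x)\ge-1$. Join $B_x$ to the center of $\Omega$ by overlapping balls whose radii $s$ grow geometrically, and on which $n\asymp\kappa s$. By Poincaré's inequality, the means of $\theta$ on consecutive balls differ by $O(s^{-1}\sqrt{D/\kappa})$. The mean on $B_x$ is therefore $O(d^{-1}\sqrt{D/\kappa})$. It follows that
$$\int_{B_x}\big(|\nabla P|^2+d^{-2}P^2\big)\lesssim D,$$
and Sobolev's inequality applies.

Suppose $y(x)<-1$. Put $\psi=\exp(-c'\kappa^{1/3}|\cdot-x|)$, with $c'$ small. Then
$$\langle\psi P,L\psi P\rangle=\int n|\nabla(\psi\theta)|^2\le2D+2c'^2\kappa^{2/3}\|\psi P\|^2 .$$
Since $q\gtrsim\kappa^{2/3}$ outside $\Omega$ and $|q|\lesssim\kappa^{2/3}$ inside, we get
$$\|\nabla(\psi P)\|^2\lesssim D+\kappa^{2/3}\int_\Omega\psi^2P^2 .$$
Cover $\Omega$ by small cubes of side comparable to $\kappa^{-1/3}$. On each of them $\kappa^{2/3}\int P^2\lesssim D$, by the previous case and Hölder's inequality. The values of $\psi^2$ on these cubes have a bounded sum. So the right side is $O(D)$, and Sobolev's inequality applies again. ∎

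## 4. Ground State Energy

Let $E_N$ be the bosonic ground state energy of
$$\sum_{i=1}^N\big(-\Delta_i+V(x_i)\big)+\sum_{i<j}N^2v(N(x_i-x_j)).$$
Here $v\in L^3$ is nonnegative, radial and compactly supported, with scattering length $\mathfrak a$. In our units, Theorem 1.1 of [10] states that
$$E^{(2)}:=\lim_{N\to\infty}(E_N-Ne_{\rm GP})=\mu^{-1}\mathcal E(\mu^2),$$
where
$$\mathcal E=\lim_{\delta\to0}\Big\{\tfrac12{\rm Tr}\Big[\big(L^{1/2}(L+2K)L^{1/2}\big)^{1/2}-L-K\Big]+\tfrac14{\rm Tr}\,K^*(-\Delta)^{-1}K\Big\}.\tag{12}$$
Here $K=1_\delta\, n$, and $1_\delta$ is convolution with a normalized Gaussian of width $\delta$. In [10] the first trace is restricted to $\phi^\perp$, and there is an additional term $-4\pi\mathfrak a\|\phi\|_4^4$. Together they give the unrestricted trace in (12).

The derivative of $\mathcal E$ has a local expression.

**Lemma 3.** *The function $\mathcal E(\kappa)$ is continuously differentiable, and*
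$$\dot{\mathcal E}=\int\big(\dot q\,\rho'+\tfrac12\dot n\,\Gamma\big).\tag{13}$$

*Proof.* In this proof the constants may depend on $\kappa$, locally uniformly. Put
$$R_\omega=(H+i\omega)^{-1},\qquad R^0_\omega=(-\Delta+i\omega)^{-1},\qquad \gamma(\omega)=\int_k\frac1{k^4+\omega^2}.$$
The functions $n$ and $\dot n$ decay rapidly, while $q$ and $\dot q$ grow quadratically. For large $\omega$, the Hilbert-Schmidt norm of $R_\omega n$ is $O(\omega^{-1/4})$, even with polynomial weights. Each further resolvent contributes a factor $O(\omega^{-1})$.

We first show that
$$\mathcal E=\frac1{2\pi}\int_0^\infty\Big[\log\det(1-nR_\omega nR_{-\omega})+\gamma(\omega)\int n^2\Big]d\omega.\tag{14}$$
Use the identity $\int_0^\infty\log\frac{E^2+\omega^2}{E'^2+\omega^2}\,d\omega=\pi(E-E')$. It turns the first term of (12) into the first term of (14), with $K$ and $L+K$ in place of $n$ and $H$. The second term of (12) equals $\frac1{2\pi}\int_0^\infty\|R^0_\omega K\|_{\rm HS}^2\,d\omega$.

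For large $\omega$, the logarithm is $-{\rm Tr}\,KR^0_\omega KR^0_{-\omega}+O(\omega^{-3/2})$. With $b(k)=\hat1_\delta(k)/(k^2+i\omega)$ we have
$$\|R^0_\omega K\|^2_{\rm HS}-{\rm Tr}\,KR^0_\omega KR^0_{-\omega}=\tfrac12\int_k\int_{k'}|\hat n(k-k')|^2|b(k)-b(k')|^2\lesssim\int_k|\nabla b|^2\lesssim\omega^{-3/2},$$
uniformly in $\delta$. For bounded $\omega$, the determinants converge uniformly in a complex neighborhood of the real axis. Their only zero there is a double zero at $\omega=0$. The counterterm is $O(\omega^{-1/2})$. Dominated convergence gives (14).

In the basis $X\pm iP$, the matrix $M$ has diagonal entries $H\pm i\omega$ and off-diagonal entries $n$. The determinant in (14) is the determinant of this matrix relative to its diagonal part. Its inverse $\mathcal G$ satisfies
$$\mathcal G_{11}=R_\omega+R_\omega n\,\mathcal G_{22}\,nR_\omega,\qquad 
\mathcal G_{12}=-R_\omega nR_{-\omega}-R_\omega nR_{-\omega}n\,\mathcal G_{11}\,nR_{-\omega}.$$
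Let Re denote the real part of a kernel. These equations show that
$$A_\omega=G_{11}+G_{22}-2{\rm Re}\,R_\omega\qquad\text{and}\qquad A'_\omega=G_{11}-{\rm Re}\,R_\omega+{\rm Re}\,R_\omega nR_{-\omega}$$
are trace class, also with polynomial weights. Their trace norms are $O(\omega^{-3/2})$ at infinity. The norms stay bounded as $\omega\to0$, since $G$ is $M^{-1}$ with its pole removed.

For large $\omega$, uniformly in $\eta$, we also have
$$(R_\omega nR_{-\omega}j_\eta)(x)=n(x)\int_k\frac{\hat j(\eta k)}{k^4+\omega^2}+O\big((1+|x|)^C\omega^{-3/2}\big).$$
To see this, replace $R$ by $R^0$ and expand $n$ about $x$ to second order. The linear term vanishes by radial symmetry.

Since $\frac2\pi\int_0^\infty{\rm Re}\,R_\omega\,d\omega=1$, these bounds let us remove the smoothing in (7) under the frequency integral. Almost everywhere,
$$\rho'=\frac1{2\pi}\int_0^\infty A_\omega(x,x)\,d\omega,\qquad
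\Gamma=\frac2\pi\int_0^\infty\big[(G_{11}-{\rm Re}\,R_\omega)(x,x)+\gamma n(x)\big]d\omega.$$
The derivative of the logarithm in (14) is
$${\rm Tr}\,\dot qA_\omega+2\,{\rm Tr}\,\dot n(G_{11}-{\rm Re}\,R_\omega)+\frac{\beta}{\omega^2}\int\dot q\,n .$$
The last term vanishes, because the lowest eigenvalue of $L$ is zero for every $\kappa$. The same bounds justify differentiating (14) under the integral sign, and (13) follows. ∎

## 5. Phase-Space Expansion

We now put the gradient expansion in a form with a controlled remainder. The symbol construction is the standard one for a resolvent [13]. What has to be shown is uniformity in $\kappa$, in the position, and in the frequency down to zero.

Fix $x$, take $d=d(x)$ as unit of length, and let $z$ be the coordinate centered at $x$. In these units put
$$h=\min(1,n(x)^{-1/2}),\qquad p=h^2n,\qquad\tau=h\omega,\qquad S={\rm diag}(h,1).$$
Then
$$\tilde M=SMS=\begin{pmatrix}h^2(-\Delta+q)+2p&-\tau\\ \tau&-\Delta+q\end{pmatrix}.$$
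With $\tilde G=S^{-1}GS^{-1}$,
$$C_X=\frac{2h}\pi\int_0^\infty\tilde G_{11}\,d\tau,\qquad C_P=\frac2{\pi h}\int_0^\infty\tilde G_{22}\,d\tau.\tag{15}$$

For $y\ge1$, Lemma 1 gives $h\asymp y^{-3/2}$ and $p\asymp1$ on the unit ball $B$. All derivatives of $p$ and $q$ are bounded there, and the kernel of $\Pi$ is $O(d^3)$ with all its derivatives. For $y\le1$ we have $h\asymp1$ and $p\ge0$. By elliptic regularity the same derivative bounds hold up to powers of $\langle y\rangle$. In that region, the constants of this section are allowed to contain such powers.

Equations (6), (9) and (11) give the basic estimate
$$\|\tilde G\|_{L^2(B)\to L^2(B)}\lesssim1\qquad\text{for all }\tau>0.\tag{16}$$

Define matrix symbols by
$$m=\begin{pmatrix}h^2k^2+2p&-\tau\\ \tau&k^2\end{pmatrix},\qquad e_0=m^{-1},\qquad
e_l=m^{-1}S^2\big[2ik\cdot\nabla_ze_{l-1}+(\Delta_z-q)e_{l-2}\big],$$
with $e_{-1}=0$. The symbol $e_l$ has parity $(-1)^l$ in $k$. Let $\vartheta$ be a smooth function of $k^2+\tau^2$ that vanishes below $1$ and equals one above $4$. Introduce the weights
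$$\Lambda=|k|+\frac{\tau}{\sqrt{1+h\tau}},\qquad w_1=\sqrt{1+h^2\Lambda^2},\qquad w_2=\Lambda .$$
On the support of $\vartheta$ we have $\det m\asymp w_1^2w_2^2$ and $|m_{ab}|\lesssim w_aw_b$. A $k$ derivative of $m$ gains a factor $\Lambda^{-1}$. By induction,
$$|\partial_z^\alpha\partial_k^{\alpha'}e_{l,ab}|\lesssim\frac{\Lambda^{-l-|\alpha'|}}{w_aw_b}.\tag{17}$$
For $y\ge1$ this holds at all $(k,\tau)\ne0$.

**Lemma 4.** *Fix a sufficiently large $J$. For $a=1,2$ and small $\eta$,*
$$(\tilde G_{aa}j_\eta)(0)=\sum_{l<J}\int_k\hat j(\eta k)\,\vartheta\,e_{l,aa}(0,k,\tau)+O\big((1+\tau)^{-2}\big).\tag{18}$$
*The remainder is uniform in $\eta$, and has a limit as $\eta\to0$.*

*Proof.* Let $\chi\in C_c^\infty(B)$ equal one for $|z|\le\frac12$. For $|z'|\le\frac14$ put
$$\Phi(z,z')=\chi(z)\int_ke^{ik\cdot(z-z')}\,\vartheta\sum_{l<J}e_l(z,k,\tau).$$
The recursion gives $\tilde M\Phi=\delta(z-z')-r$. The error $r$ has three parts:

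- The part due to $1-\vartheta$ is smooth, and vanishes for $\tau>2$.
- The part due to truncation has symbol $O(\Lambda^{2-J})$.
- The part due to the commutator with $\chi$ is supported where $|z-z'|\ge\frac14$. There, integration by parts in $k$ gains any power of $\Lambda^{-1}$.

For $\tau\ge1$ we have $\Lambda\gtrsim|k|+\sqrt\tau$. Thus, for $J$ large, $r$ and any prescribed number of its derivatives are $O((1+\tau)^{-2})$.

Apply the same construction to $\tilde M^T$ with $z'=0$, obtaining $\Phi'$ and $r'$. Using (5) twice, we find
$$\tilde G(0,z')=\Phi(0,z')-(\Pi^T\Phi)(0,z')+\langle\Phi',(1-\Pi)r\rangle+\langle r',\tilde Gr\rangle,\tag{19}$$
as an identity to be integrated against $j_\eta(z')$. The first term gives the sum in (18).

The last term is $O((1+\tau)^{-2})$ by (16). So is the third, because the symbol of $\Phi'$ is uniformly bounded and $(1-\Pi)r$ has many bounded derivatives.

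The diagonal entries of the second term involve only $\Phi_{aa}$, integrated against a smooth function. The entries $e_{0,aa}$ are $O((1+k^2)\tau^{-2})$. Every $e_l$ with $l\ge1$, and every $z$ derivative of $e_0$, contains at least two factors $m^{-1}$. Each such factor is bounded on the support of $\vartheta$, and is $O((1+k^2)/\tau)$ for $\tau\ge1$. Hence all $z$ derivatives of $\vartheta e_{l,aa}$ are $O((1+|k|)^{J+4}(1+\tau)^{-2})$. Integration by parts in $z$ makes the $k$ integral converge, and gives the required bound.

The last three terms of (19) are continuous in $z'$, so their limit as $\eta\to0$ exists. ∎

## 6. Interior of the Condensate

**Lemma 5.** *The limits (7) exist. For $y\le1$ we have $|\Gamma|\lesssim\kappa\langle y\rangle^C$. For $y\ge1$,*
$$\Gamma=\frac{\sqrt2}{\pi^2}\Big[\frac23n^{3/2}+\frac{q\sqrt n}4-\frac7{144}\frac{\Delta n}{\sqrt n}+\frac7{576}\frac{|\nabla n|^2}{n^{3/2}}\Big]+O\Big(\frac h{d^3}\log\frac2h\Big),\tag{20}$$
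$$\rho'=\frac{\sqrt2}{12\pi^2}n^{3/2}+\frac{\sqrt2}{768\pi^2}\Big[7\frac{|\nabla n|^2}{n^{3/2}}-20\frac{\Delta n}{\sqrt n}\Big]\log\frac1h+O\Big(\frac1{hd^3}\Big).\tag{21}$$

*Proof.* We work in the units of Section 5 and insert (18) into (15). The remainder contributes $O(h)$ to $C_X$ and $O(1/h)$ to $C_P$. The terms with odd $l$ vanish by parity.

A dyadic shell in $\Lambda$ has $(k,\tau)$ volume $O(\Lambda^4w_1)$. By (17), the terms with $l\ge4$ are therefore absolutely integrable. They contribute $O(h\log(2/h))$ to $C_X$ and $O(1/h)$ to $C_P$. Only $l=0$ and $l=2$ remain. We write their symbols in terms of $\omega$, undoing the scaling by $S$.

*Large momenta.* The frequency integrals of the zeroth-order symbols are $|k|/\sqrt{k^2+2n}$ for $C_X$, and its reciprocal for $C_P$. After the subtractions in (7), they are $O(k^{-4})$.

For $|k|\ge2/h$, each diagonal entry of the second-order symbol equals
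$$-q\,{\rm Re}\,(k^2+i\omega)^{-2}+O\big(h^{-2}(k^2+\omega)^{-3}\big).$$
The first term has zero frequency integral. The second integrates to $O(h^{-2}k^{-4})$. Hence the limits (7) exist, and the second-order terms with $|k|\ge2/h$ contribute $O(1/h)$. The bound on $\Gamma$ for $y\le1$ follows as well. From here on $y\ge1$.

*Calculation of $\Gamma$.* By (17), replacing $\vartheta$ by one changes $C_X$ by $O(h)$. Eliminating the second component shows that the $11$ entry of the symbol is the formal inverse of $L+2n+\omega^2L^{-1}$. Through second order, this operator has the symbol
$$F(k)+Y(z)+q\,(1-\omega^2/k^4),\qquad F=k^2+\omega^2/k^2,\quad Y=2n .$$
Put $g=(F+Y)^{-1}$, and let subscripts denote derivatives, summed when repeated. The inverse has zeroth-order term $g$ and first-order term $-iF_aY_ag^3$. Its second-order term is
$$F_aF_b(Y_{ab}g^4-3Y_aY_bg^5)-\tfrac12F_{ab}Y_{ab}g^3+F_{ab}Y_aY_bg^4-q(1-\omega^2/k^4)g^2 .$$
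After integration by parts in $k$, the $k$ integral of the part without $q$ becomes
$$-\frac{\Delta Y}6\int_k|\nabla F|^2g^4+\frac{|\nabla Y|^2}3\int_k|\nabla F|^2g^5.\tag{22}$$

The remaining integrals are elementary. The zeroth-order term and the $q$ term give, respectively,
$$\int_k\Big[\frac{|k|}{\sqrt{k^2+Y}}-1+\frac Y{2k^2}\Big]=\frac{Y^{3/2}}{3\pi^2},\qquad
q\int_k\frac{Y}{2|k|(k^2+Y)^{3/2}}=\frac{q\sqrt Y}{4\pi^2}.$$
With $s=k^2+Y$,
$$\frac2\pi\int_0^\infty d\omega\int_k|\nabla F|^2g^4=\frac1{8\pi^2}\int_0^\infty\Big(\frac{5k^5}{s^{7/2}}-\frac{2k^3}{s^{5/2}}+\frac k{s^{3/2}}\Big)dk=\frac7{24\pi^2\sqrt Y}.$$
Applying $-\frac14\partial_Y$ gives $7/(192\pi^2Y^{3/2})$ for the integral containing $g^5$. This proves (20).

*Calculation of $\rho'$.* In the zeroth-order term, the cutoff can be removed at a cost $O(1/h)$. That term is then
$$\int_k\Big[\frac{k^2+n}{2|k|\sqrt{k^2+2n}}-\frac12\Big]=\frac{\sqrt2}{12\pi^2}n^{3/2}.$$
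Now consider $l=2$ with $|k|\le2/h$. By (17), the $11$ entry contributes $O(1/h)$, and so does the part of the $22$ entry with $\tau\ge1/h$. In the region that is left, $\Lambda\lesssim1/h$, and the recursion gives
$$e_{2,22}=e_{2,22}\big|_{h=0}+O(h^2\Lambda^{-2}).$$
The error again contributes $O(1/h)$.

The symbol at $h=0$ is homogeneous of degree $-4$ in $(k,\tau)$. It is the second-order term in the inverse of $-\Delta+q+\omega^2/2n$. We can therefore use (22) with $F=k^2$ and $Y=\omega^2/2n$. Its $k$ integral is
$$-\frac q{8\pi\sqrt Y}-\frac{\Delta Y}{96\pi Y^{3/2}}+\frac{|\nabla Y|^2}{128\pi Y^{5/2}}=\frac{\sqrt{2n}}{384\pi\omega}\Big[7\frac{|\nabla n|^2}{n^2}-20\frac{\Delta n}n\Big],$$
where we used $q=\Delta\sqrt n/\sqrt n$. By homogeneity, integration over $1\lesssim\Lambda\lesssim1/h$ replaces $1/\omega$ by $\log(1/h)$, up to an error $O(1/h)$ in $\rho'$. The remaining factor is $\frac14\cdot\frac2\pi$, and (21) follows. ∎

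The logarithm in (21) corresponds to the infrared divergence met in [4, 5]. It is cut off here by the distance to the edge.

## 7. Edge of the Condensate

Near the edge $h\asymp1$, so all orders of the gradient expansion are comparable. The appropriate model is a condensate in a linear potential. Let $M_\infty(\omega)$ be the matrix $M$ on $\mathbb R^3$ with
$$n=\nu(z_3)^2,\qquad q=\nu(z_3)^2-z_3 .$$
It contains no parameter other than $\omega$.

**Lemma 6.** *For $\omega>0$ and compactly supported $f\in L^2$, the equation $M_\infty(X,P)=f$ has exactly one solution of at most polynomial growth. Call it $G_\infty f$. With $G_\infty$ in place of $G$, the formulas (7) define functions $\rho_e(z_3)$ and $\Gamma_e(z_3)$. In the coordinates of Lemma 1(c), pointwise,*
$$\ell^3\rho'\to\rho_e(z_3),\qquad\ell^3\Gamma\to\Gamma_e(z_3).$$

*Proof.* Let $(X,P)$ solve the homogeneous equation, and put $I(s)=\int_{|z|<s}(X^2+P^2)$ for $s\ge1$. Take a cutoff $\chi$ equal to one for $|z|\le s$ and supported in $|z|\le2s$. Testing the equation with $\chi^2(X,P)$ gives
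$$\langle\chi X,L_+\chi X\rangle+\langle\chi P,L\chi P\rangle\lesssim s^{-2}I(2s).$$
Since $L\ge0$ and $q$ is bounded below,
$$\|\chi\nu X\|^2\lesssim s^{-2}I(2s),\qquad\|\chi\nabla X\|^2+\|\chi\nabla P\|^2\lesssim I(2s).$$
Testing with $\chi^2(-P,X)$ gives
$$\omega\int\chi^2(X^2+P^2)=2\int\chi^2\nu^2XP+2\int\chi\nabla\chi\cdot(P\nabla X-X\nabla P).$$
On the support of $\chi$ we have $\nu\lesssim\sqrt s$. Hence $\omega I(s)\lesssim s^{-1/2}I(2s)$. If $I$ grows at most polynomially, iteration forces $I=0$. This proves uniqueness.

For existence, consider $Gf$ with $\ell$ as unit of length. By (6), (9) and (11), it is bounded in $L^2$ on unit balls, uniformly in their position and in $\kappa$. The coefficients of $M$ converge by Lemma 1(c), and $\Pi f\to0$ locally. By elliptic compactness, subsequences converge to polynomially growing solutions of $M_\infty(X,P)=f$. By uniqueness the whole family converges.

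Now apply Section 5 at a fixed $z$, with length unit $\ell$ and $h=1$. In (19) the symbols and the errors $r,r'$ converge. The terms with $\Pi$ tend to zero, and $\langle r',\tilde Gr\rangle$ converges by what we have just shown. The limit is the identity (19) for $G_\infty$, with $\Pi=0$. The bounds in Lemmas 4 and 5 dominate the $\tau$ and $k$ integrals. This proves the existence of $\rho_e$ and $\Gamma_e$, and the stated convergence. Uniqueness shows that they depend only on $z_3$. ∎

We also need decay on the outer side.

**Lemma 7.** *For $y\le1$, $\rho+|\rho'|\lesssim\kappa e^{-c|y|}$.*

*Proof.* Take $\kappa^{-1/3}$ as unit of length. The mode equations give $(H+E_i)v_i=nu_i$. Thus
$$v_i(x)=\int_0^\infty e^{-tE_i}\langle f_t,u_i\rangle\,dt,\qquad f_t=n\,e^{-tH}\delta_x .$$
The potential in $H$ is bounded below, and $H\ge c$. The geometric mean of the Feynman-Kac bound and the spectral bound gives
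$$e^{-tH}(x,x')\lesssim t^{-3/2}\exp\big(-ct-c|x-x'|^2/t\big).$$
By Lemma 1, $n(x')\lesssim e^{c'y(x')}\le e^{c'y(x)+c'|x-x'|}$ for small $c'$. Summing over a grid of small cubes $Q$ of fixed size, we obtain
$$\sum_Q\|f_t\|_{L^{6/5}(Q)}\lesssim e^{c'y(x)}\,t^{-1/4}e^{-c''t}.$$

The functions $X_i/\sqrt{E_i}$ are orthonormal for the form of $L_+$. The functions $P_i/\sqrt{E_i}$ are orthonormal for the form of $L$, and lie in $Z^\perp$. Bessel's inequality, together with (9) and (11), gives
$$\sum_ie^{-2tE_i}\langle f_t,u_i\rangle^2\le\frac1t\sum_i\frac{\langle f_t,u_i\rangle^2}{E_i}\lesssim\frac1t\Big(\sum_Q\|f_t\|_{L^{6/5}(Q)}\Big)^2 .$$
By Minkowski's inequality,
$$\rho(x)^{1/2}\lesssim e^{c'y}\int_0^\infty t^{-3/4}e^{-c''t}\,dt .$$
Restoring the unit of length gives the bound on $\rho$. The bound on $\rho'$ follows from (8) and Lemma 1. ∎

## 8. Dilute Gas in Harmonic Trap

Put $b(t)=\frac23\nu(\nu+t\nu')$, which is the edge limit of $\dot n$. Define the surface constants
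$$\sigma_N=\int_{-\infty}^\infty\Big[\rho_e-\frac{\sqrt2}{12\pi^2}t_+^{3/2}\Big]dt,$$
$$\sigma_E=\frac34\int_{-\infty}^\infty\Big[(b-t)\rho_e+\frac b2\Gamma_e-\frac{\sqrt2}{3\pi^2}t_+^{5/2}+\frac{173\sqrt2}{1152\pi^2}t_+^{-1/2}\Big]dt,$$
where $t_+^\alpha=0$ for $t<0$. The trap enters the surface terms only through
$$S_\alpha=\int_{V=1}|\nabla V|^\alpha\,dS .$$

**Theorem.** *The integrals defining $\sigma_N$ and $\sigma_E$ converge absolutely. For every harmonic trap, as $\mu\to\infty$,*
$$E^{(2)}=\frac{\sqrt2}{96}\frac{\mu^4}{\lambda_1\lambda_2\lambda_3}-\frac{113\sqrt2}{576}\,\frac{\lambda_1^2+\lambda_2^2+\lambda_3^2}{\lambda_1\lambda_2\lambda_3}\,\mu^2+\sigma_ES_{4/3}\,\mu^{5/3}+o(\mu^{5/3}).\tag{23}$$
*This expansion may be differentiated once in $\mu$, with remainder $o(\mu^{2/3})$. The depletion is*
$$N_{\rm dep}=\frac{\sqrt2}{96}\frac{\mu^3}{\lambda_1\lambda_2\lambda_3}+\sigma_NS_{2/3}\,\mu^{4/3}+o(\mu^{4/3}).\tag{24}$$
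*Its density in the rescaled coordinates satisfies, uniformly for $\kappa W^3\ge2$,*
$$\rho=\frac{\sqrt2}{12\pi^2}(\kappa W)^{3/2}+\frac{\sqrt{2\kappa}}{1536\pi^2}\,\frac{7|\nabla W|^2-20W\Delta W}{W^{3/2}}\,\log(\kappa W^3)+O\Big(\frac{\sqrt\kappa}{W^{3/2}}\Big).\tag{25}$$

*Proof.* Equation (25) follows from (21), (8) and Lemma 1, since $\log(1/h)=\frac12\log(\kappa W^3)+O(1)$. In the part of the region where $y\le1$, it follows from Lemma 7.

For the energy, substitute $n=\kappa W+q$ and $\dot n=\kappa W+\dot q$ into (13) and (20), and use Lemma 1(b). This gives
$$\dot q\rho'+\tfrac12\dot n\Gamma=I_0+I_1,$$
where $I_0$ vanishes outside $\Omega$ and, inside,
$$I_0=\frac{\sqrt2}{3\pi^2}(\kappa W)^{5/2}+\frac{\sqrt2\,\kappa^{3/2}}{1152\pi^2}\Big[332\sqrt W\,\Delta W-173\frac{|\nabla W|^2}{\sqrt W}\Big].$$
By Lemmas 1, 5 and 7, the rest satisfies
$$|I_1|\lesssim\kappa^{5/3}\times\begin{cases}y^{-7/2}\log(1+y),&y\ge1,\\ y^{-1/2},&0<y<1,\\ e^{-c|y|},&y\le0.\end{cases}\tag{26}$$

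Use normal coordinates $(x_0,t)$, with $t=z_3$, outside $\Omega$ and in a fixed collar inside it. The rest of $\Omega$ contributes $O(\kappa^{1/2}\log\kappa)$ to $\int I_1$. The volume element is $\ell(1+O(\ell|t|+\ell^2t^2))\,dt\,dS$.

By Lemmas 1(c) and 6, $\ell^5I_1$ tends pointwise to the integrand of $\sigma_E$. The term $\sqrt W\Delta W$ drops out of this limit, being smaller by a factor $\kappa^{-1/3}$. The bound (26) is integrable, so the limit is absolutely integrable, and dominated convergence gives
$$\int I_1=\tfrac43\sigma_E\int_{\partial\Omega}\ell^{-4}\,dS+o(\kappa^{4/3})=\tfrac43\sigma_ES_{4/3}\,\kappa^{4/3}+o(\kappa^{4/3}).$$

Integration by parts gives $\int_\Omega\sqrt W\Delta W=-\frac12\int_\Omega|\nabla W|^2/\sqrt W$. Therefore
$$\dot{\mathcal E}=\frac{\sqrt2}{3\pi^2}\kappa^{5/2}\int_\Omega W^{5/2}-\frac{339\sqrt2}{1152\pi^2}\kappa^{3/2}\int_\Omega\frac{|\nabla W|^2}{\sqrt W}+\tfrac43\sigma_ES_{4/3}\,\kappa^{4/3}+o(\kappa^{4/3}).$$
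Integrate this with respect to $d\kappa/\kappa$, and use
$$\int_\Omega W^{5/2}=\frac{5\pi^2}{64\lambda_1\lambda_2\lambda_3},\qquad\int_\Omega\frac{|\nabla W|^2}{\sqrt W}=\frac{\pi^2\sum\lambda_i^2}{\lambda_1\lambda_2\lambda_3}.$$
Since $E^{(2)}=\mu^{-1}\mathcal E(\mu^2)$, we obtain (23) together with its derivative.

For the depletion, subtract $\frac{\sqrt2}{12\pi^2}(\kappa W)_+^{3/2}$ from $\rho'$. The difference is $O(\kappa y^{-3/2}\log(1+y))$ for $y\ge1$, and $O(\kappa e^{-c|y|})$ for $y\le1$. By the same dominated convergence argument, its integral is $\sigma_NS_{2/3}\,\kappa^{2/3}+o(\kappa^{2/3})$. The last term of (8) contributes $\frac12$. Finally $\int_\Omega W^{3/2}=\pi^2/(8\lambda_1\lambda_2\lambda_3)$, and (24) follows. ∎

In a number-conserving treatment [14], each $v_i$ is projected orthogonally to $e=U/\|U\|$. This lowers $N_{\rm dep}$ by $\frac14\sum\langle e,P_i\rangle^2$. The Schwarz and Bessel inequalities, with (11), give
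$$\sum_i\langle e,P_i\rangle^2\le\Big(\sum_i\frac{\langle e,P_i\rangle^2}{E_i}\Big)^{1/2}\langle e,L_+e\rangle^{1/2}\lesssim\sqrt\kappa=\mu .$$
So (24) holds in that convention too.

For the isotropic trap, (23) and (24) reduce to (2) and (3). Define the corrected chemical potential $\mu_N$ as the derivative of $Ne_{\rm GP}+E^{(2)}$ with respect to $N$, at fixed $a$. Then
$$\mu_N=\mu+\frac{\sqrt2}3\,\zeta^3\,\frac{\partial\mu}{\partial N}\Big[1-\frac{113}{16}\zeta^{-2}+40\sqrt2\,\pi\sigma_E\,\zeta^{-7/3}+o(\zeta^{-7/3})\Big].\tag{27}$$
Replacing the bracket by one, and $\mu$ by its Thomas-Fermi value, returns (1). The relative error of the Thomas-Fermi fluctuation term in (27) is thus of order $(\hbar\omega_0/\mu)^2$ exactly, with a known coefficient. The edge enters at the next order, $(\hbar\omega_0/\mu)^{7/3}$.

The coefficient $113$ can be checked against [4]. The gradient term found there corresponds to the energy $-\frac{17\sqrt2}{576\pi^2}\int|\nabla n|^2/\sqrt n$. Inserting $n=\kappa W+\Delta\sqrt W/\sqrt W$ into the Lee-Huang-Yang energy $\frac{2\sqrt2}{15\pi^2}\int n^{5/2}$ gives a second term of the same form, with $96$ in place of $17$. The sum is $113$.

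The results have three limitations.

- Equation (23) concerns the many-body energy, but with $N\to\infty$ taken before $\mu\to\infty$. Equation (27) is the derivative of this two-term energy, and is not a theorem about $E_{N+1}-E_N$.
- Equations (24) and (25) concern the Bogoliubov ground state.
- The constants $\sigma_E$ and $\sigma_N$ are given by convergent integrals for a parameter-free problem. I have not evaluated them, nor shown that they are nonzero.
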